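\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Cm}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Gs}{\Gamma(1+s)^2}
\newcommand{\tl}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact asymptotics of localized finite differences]{Exact asymptotics of localized finite differences for the fractional Poisson problem in Lipschitz domains, and applications to boundary traces and spectral stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

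\begin{abstract}
Let $u$ solve the Poisson problem for $(-\Delta)^s$ in a bounded Lipschitz domain, with zero exterior values, and let $d$ be the distance to the boundary. We compute the leading term in the energy of the localized finite differences of $u$. It is a boundary integral of $(u/d^s)^2$, and the main step is to prove that $u/d^s$ has a strong $L^2$ trace on every Lipschitz boundary. As consequences we obtain, in arbitrary Lipschitz domains, (i)~an almost everywhere Hopf lemma and the exact Besov regularity of solutions; (ii)~the fractional Pohozaev identity; (iii)~the leading term in the variation of solutions and eigenvalues under smooth deformations of the domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, and let $\Omega\subset\RN$ be a bounded Lipschitz domain. This paper concerns the problem
\begin{equation}\label{DP}
(-\Delta)^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega .
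\end{equation}
Solutions are sought in the space $\X^s_0(\Omega)$ of the functions of $H^s(\RN)$ that vanish outside $\Omega$. We measure them by $\|u\|_s:=\|(-\Delta)^{s/2}u\|_{L^2(\RN)}$, which is a constant multiple of the Gagliardo seminorm. For $h\in\RN$ and $\phi\in W^{1,\infty}(\RN)$ we put
\[
u_h(x):=u(x+h),\qquad T_hu:=\phi u_h+(1-\phi)u .
\]
These localized translations go back to Savar\'e~\cite{Sa}. Akagi, Schimperna, Segatti and Spinolo \cite[Theorem~1]{ASSS} proved that, if $\phi$ is a cut-off function, $h$ is small and $\phi u_h\in\X^s_0(\Omega)$, then
\begin{equation}\label{old}
\|T_hu-u\|_s^2\le C|h|^s\|f\|_{L^2(\RN)}\|f\|_{H^{-s}(\RN)} .
\end{equation}
They deduced that $u\in B^{3s/2}_{2,\infty}(\RN)$, together with stability estimates for solutions and eigenvalues, and they left open whether this regularity is optimal. Borthagaray and Nochetto~\cite{BN} showed that it is not. The endpoint result is due to Borthagaray, Li and Nochetto~\cite{BLN} (see also the introduction of \cite{BN}). It involves the data space
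\[
\B:=B^{1/2-s}_{2,1}(\RN).
\]

\begin{propos}[\cite{BLN}]\label{p:BLN}
If $f\in\B$, the solution of \eqref{DP} satisfies $\|u\|_{B^{s+1/2}_{2,\infty}(\RN)}\le C(\Omega,s)\|f\|_\B$.
\end{propos}

Thus $\|T_hu-u\|_s^2$ is at most of order $|h|$. Our main result replaces this upper bound with an asymptotic equality. We write $\nu$ for the outer unit normal, $\sigma$ for the surface measure, $d$ for the distance to $\partial\Omega$, and $a_\pm:=\max\{\pm a,0\}$.

\begin{theorem}\label{t:main}
Let $\Omega$ be a bounded Lipschitz domain, let $f\in\B$ and let $u$ solve \eqref{DP}. There is a unique function $\gamma u\in L^2(\partial\Omega)$ such that
\begin{equation}\label{trace}
\lim_{r\to0^+}\int_{\partial\Omega}\int_{B_1}\Big|\frac{u(z+ry)}{r^s}-\gamma u(z)\,\big(y\cdot\nu(z)\big)_-^s\Big|^2dy\,d\sigma(z)=0 .
\end{equation}
It depends linearly on $f$, and $\|\gamma u\|_{L^2(\partial\Omega)}\le C(\Omega,s)\|f\|_\B$. For every $\phi\in W^{1,\infty}(\RN)$ we have
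\begin{equation}\label{upper}
\|T_hu-u\|_s^2\le C(\Omega,s,\phi)\,|h|\,\|f\|_\B^2
\end{equation}
and, as $h\to0$,
\begin{equation}\label{main}
\|T_hu-u\|_s^2=\Gs\int_{\partial\Omega}\phi^2(\gamma u)^2\,|h\cdot\nu|\,d\sigma+o(|h|).
\end{equation}
\end{theorem}

Let us comment on this statement.
\begin{itemize}
\item The new assertions are \eqref{trace} and \eqref{main}. Estimate \eqref{upper} is a reformulation of Proposition~\ref{p:BLN}, and it implies \eqref{old} by interpolation with the energy estimate. No condition on the direction of $h$ or on the support of $\phi u_h$ is needed.
\item The space $\B$ contains $H^a(\RN)$ for every $a>1/2-s$, hence $L^2(\RN)$ if $s>1/2$. The index $1/2-s$ cannot be lowered, because the bound $\|u_h-u\|_s^2\le C|h|$ forces $f$ to lie locally in $B^{1/2-s}_{2,\infty}$ inside $\Omega$.
\item By \eqref{trace}, $\gamma u$ is the boundary value of $u/d^s$. For bounded $f$, this quotient is H\"older continuous up to the boundary in $C^{1,1}$ and $C^{1,\alpha}$ domains \cite{RS1,RS3}. In a Lipschitz domain it may be unbounded, and to our knowledge the existence of its trace was not known.
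\item The closest work is that of Colombo, Fern\'andez-Real and Ros-Oton~\cite{CFR}. In Lipschitz domains they prove two-sided $L^2$ bounds for the quotient of the Green function by $d^s$ on the level sets $\{d=t\}$, uniformly in $t$. They deduce a reverse H\"older inequality for the $s$-harmonic measure, which lives on $\RN\setminus\Omega$. Ma and Yang~\cite{MY} use these bounds to obtain optimal $W^{t,p}$ estimates. Bounds on level sets leave open whether, as $t\to0$, the quotient oscillates or its square concentrates on a $\sigma$-null set. Theorem~\ref{t:main} excludes both. Its proof does not use \cite{CFR,MY}.
\end{itemize}

Our first application describes the trace more closely and identifies the exact regularity of $u$.

\begin{theorem}[Boundary behavior and optimal regularity]\label{t:hopf}
In the setting of Theorem~\ref{t:main} the following hold.
\begin{itemize}
\item[i)] If $f\in C^\infty_c(\Omega)$, then $u/d^s$ converges nontangentially to $\gamma u$ at $\sigma$-almost every point. If moreover $f\ge0$, there is $C=C(\Omega,s,f)$ such that
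\begin{equation}\label{RH}
\Big(\fint_{\Delta}(\gamma u)^2d\sigma\Big)^{1/2}\le C\fint_\Delta\gamma u\,d\sigma
\end{equation}
for all sufficiently small surface balls $\Delta=B_r(z)\cap\partial\Omega$, $z\in\partial\Omega$.
\item[ii)] If the restriction of $f$ to $\Omega$ is nonnegative and nonzero, then $\gamma u>0$ $\sigma$-almost everywhere.
\item[iii)] If $\gamma u\not\equiv0$, then $u\notin B^{s+1/2}_{2,q}(\RN)$ for every $q\in[1,\infty)$. In particular $u\notin H^{s+1/2}(\RN)$.
\end{itemize}
\end{theorem}

Inequality \eqref{RH} is a counterpart, on $\partial\Omega$ itself, of Dahlberg's theorem~\cite{Da} on the classical Poisson kernel. Proposition~\ref{p:BLN} was known to be sharp in balls. By ii) and iii) it is sharp in every Lipschitz domain and for every nontrivial nonnegative datum.

We next deform the domain. For $X\in C_c^\infty(\RN;\RN)$ and small $t$, put $\Phi_t:=\mathrm{id}+tX$, $\Omega_t:=\Phi_t(\Omega)$ and
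\[
\mathcal E_X(v):=\frac{d}{dt}\Big|_{t=0}\|v\circ\Phi_t^{-1}\|_s^2,\qquad v\in H^s(\RN).
\]

\begin{theorem}[Pohozaev identity]\label{t:poho}
Let $\Omega$ be a bounded Lipschitz domain, let $a\in[0,1/2)$ satisfy $a>1/2-s$, and let $f\in H^a(\RN)$ vanish outside $\Omega$. Then the solution of \eqref{DP} satisfies $\nabla u\in H^{-a}(\RN)$ and
\begin{equation}\label{poho}
\mathcal E_X(u)+2\langle f,X\cdot\nabla u\rangle=-\Gs\int_{\partial\Omega}(\gamma u)^2\,X\cdot\nu\,d\sigma .
\end{equation}
In particular,
\begin{equation}\label{poho2}
(N-2s)\int_\Omega fu\,dx+2\langle f,x\cdot\nabla u\rangle=-\Gs\int_{\partial\Omega}(\gamma u)^2\,x\cdot\nu\,d\sigma .
\end{equation}
\end{theorem}

\begin{theorem}[Domain perturbations]\label{t:dom}
Let $\Omega$ be a bounded Lipschitz domain and $f\in\B$. Let $u$ and $u^t$ solve \eqref{DP} in $\Omega$ and in $\Omega_t$. Then, as $t\to0$,
\[
\|u^t-u\|_s^2=\Gs\,|t|\int_{\partial\Omega}(\gamma u)^2\,|X\cdot\nu|\,d\sigma+o(|t|).
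\]
\end{theorem}

Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of $(-\Delta)^s$ on $\X^s_0(\Omega)$, repeated according to multiplicity.

\begin{theorem}[Spectral stability]\label{t:eig}
Let $\Omega$ be a bounded Lipschitz domain and let $\lambda=\lambda_j(\Omega)=\dots=\lambda_{j+m-1}(\Omega)$ have multiplicity $m$. Let $v_1,\dots,v_m$ be an $L^2$-orthonormal basis of the eigenspace. Then $v_i\in\B$, so that $\gamma v_i$ is defined. If $\theta_1\le\dots\le\theta_m$ are the eigenvalues of the matrix
\[
\Big(-\Gs\int_{\partial\Omega}\gamma v_i\,\gamma v_l\;X\cdot\nu\,d\sigma\Big)_{i,l=1,\dots,m},
\]
then $\lambda_{j+i-1}(\Omega_t)=\lambda+t\theta_i+O(t^2)$ as $t\to0^+$.
\end{theorem}

These three theorems compare with earlier work as follows.
\begin{itemize}
\item For $C^{1,1}$ domains, \eqref{poho2} is due to Ros-Oton and Serra~\cite{RS2}, and \eqref{poho} to Djitte, Fall and Weth~\cite{DFW2}. Hadamard formulas in regular domains are proved in \cite{DG,DFW1,DFW2,DS}. These proofs use the continuity of $u/d^s$ up to the boundary. What is new here is that the boundary is only Lipschitz.
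\item For the family $\Omega_t$, the results of \cite{ASSS} give $\|u^t-u\|_s=O(|t|^{s/2})$ and an error $O(|t|^s)$ for the eigenvalues. Theorems~\ref{t:dom} and~\ref{t:eig} give the leading terms, of order $|t|^{1/2}$ and $|t|$. The estimates of \cite{ASSS} also cover perturbations that are small only in a Hausdorff sense. For those, Hadamard's formula can fail even when $s=1$, see~\cite{KT}.
\end{itemize}

The difficulty in Theorem~\ref{t:main} is the following. When $s=1$, the divergence theorem controls the integral of $\partial_\nu u$, and this linear law prevents concentration. When $s<1$ we only have a quadratic law, which produces a measure $\mu$ on $\partial\Omega$. We show that, at each scale, $\mu$ differs from a multiple of the flat measure by an error that is \emph{linear} in an $L^1$ flatness coefficient of the boundary. These coefficients are square summable in the Carleson sense, as in Dorronsoro's theorem~\cite{Do}. An entropy computation, modeled on the $A_\infty$ criterion of Fefferman, Kenig and Pipher~\cite{FKP}, then shows that $\mu$ is absolutely continuous. This scheme has a precedent for second order operators in the work of David, Li and Mayboroda~\cite{DLM} and of Bortz, Toro and Zhao~\cite{BTZ}. Our contribution to it is the pair of nonlocal linear estimates in Propositions~\ref{p:flat} and~\ref{p:mu}.

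The paper is arranged as follows. Analytic and geometric tools are gathered in \S~\ref{s:back} and \S~\ref{s:geo}. In \S~\ref{s:flat} we compare $u$ with half-space solutions, and in \S~\ref{s:mu} we study $\mu$ and construct the trace. Theorems~\ref{t:main} and~\ref{t:hopf} are proved in \S~\ref{s:main}, and Theorems~\ref{t:poho}, \ref{t:dom} and~\ref{t:eig} in \S~\ref{s:appl}.

\subsection{Notation}
The letters $C$ and $c$ stand for positive constants that may change from line to line.
\begin{itemize}
\item $n:=N-1$, and $x=(x',x_N)\in\R^n\times\R$.
\item $B_r(x)$ and $B'_r(x')$: open balls of $\RN$ and $\R^n$. The center is omitted when it is the origin.
\item $L:=(-\Delta)^s$, the operator with symbol $|\xi|^{2s}$, and $K(y):=c_{N,s}|y|^{-N-2s}$, its kernel.
\item $[u,v]_s:=\frac12\iint(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy$, so that $[u,u]_s=\|u\|_s^2$.
\item $\|\cdot\|_*$: the norm of $B^{s+1/2}_{2,\infty}(\RN)$.
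\item $u^{z,r}(y):=r^{-s}u(z+ry)$: the rescaling of $u$ at $z$.
\item $\tl{v}_{z,r}:=c_0\,r^s\int_{\RN}|v(y)|(r+|y-z|)^{-N-2s}dy$, where $c_0$ is fixed by $\tl{(y_N)_+^s}_{0,1}=1$. We abbreviate $\tl v:=\tl v_{0,1}$. Note that $\tl v_{z,r}=\tl{v^{z,r}}$.
\end{itemize}

\section{Functional analytic background material}\label{s:back}

\subsection{Sobolev and Besov spaces}
For $f\in H^{-s}(\RN)$, the solution of \eqref{DP} is the unique $u\in\X_0^s(\Omega)$ such that $[u,\zeta]_s=\langle f,\zeta\rangle$ for all $\zeta\in\X^s_0(\Omega)$. For $0<a<1$ the space $C_c^\infty(\Omega)$ is dense in $\X^a_0(\Omega)$ \cite[Theorem~1.4.2.2]{Gr}. Hence $u$ depends only on the restriction of $f$ to $\Omega$. We use freely the real interpolation of Besov spaces on $\RN$ \cite[Theorem~6.4.5]{BL}. In particular,
\[
B^{s+1/2}_{2,\infty}=(H^s,H^{s+1})_{1/2,\infty},\qquad \B=(H^{-s},H^{1-s})_{1/2,1}.
\]

\begin{lemma}\label{l:dense}
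Let $f\in\B$. There are $f_j\in C_c^\infty(\Omega)$ whose solutions satisfy $\|u_j-u\|_*\to0$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:BLN} and density we may assume $f\in C_c^\infty(\RN)$. Fix $a\in(|s-1/2|,1/2)$. The function $f\mathbf 1_\Omega$ has the same solution as $f$ and belongs to $\X^a_0(\Omega)$. It is therefore a limit of elements of $C_c^\infty(\Omega)$ in $H^a\subset\B$, and Proposition~\ref{p:BLN} applies again.
\end{proof}

\begin{lemma}\label{l:diff}
Let $v\in B^{s+1/2}_{2,\infty}(\RN)$. For all $h$ and for small $t$,
\begin{equation}\label{diff}
\|\phi(v_h-v)\|_s\le C|h|^{1/2}\|v\|_*,\qquad\|v\circ\Phi_t^{-1}-v\|_s\le C|t|^{1/2}\|v\|_* .
\end{equation}
If $v$ vanishes outside $\Omega$, then for small $r$
\begin{equation}\label{strip}
\int_{\partial\Omega}\int_{B_1}|v^{z,r}(y)|^2\,dy\,d\sigma(z)\le C\|v\|_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
The two operators in \eqref{diff} are uniformly bounded on $H^s$. From $H^{s+1}$ to $H^s$ their norms are $O(|h|)$ and $O(|t|)$. Interpolation gives \eqref{diff}.

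Since $\sigma(B_r(x)\cap\partial\Omega)\le Cr^{n}$, the left side of \eqref{strip} is at most $Cr^{-1-2s}\int_{\{d<r\}}v^2$. Consider a boundary chart in which $\Omega$ lies above a graph, and take $h=-Cre_N$ with $C$ large. On the part of $\{d<r\}$ in this chart we have $v=v_{2h}-2v_h+v$. It remains to recall that $\|v_{2h}-2v_h+v\|_{L^2}\le C|h|^{s+1/2}\|v\|_*$.
\end{proof}

\begin{lemma}\label{l:comm}
Let $\eta\in C_c^\infty(\RN)$. The commutator $[L,\eta]v:=L(\eta v)-\eta Lv$ is bounded from $H^a(\RN)$ to $H^{a+1-2s}(\RN)$ for every $a\in\R$.
\end{lemma}
\begin{proof}
In Fourier variables its kernel is a multiple of $(|\xi|^{2s}-|\zeta|^{2s})\hat\eta(\xi-\zeta)$. We have
\[
\big||\xi|^{2s}-|\zeta|^{2s}\big|\le C(1+|\xi-\zeta|)^2(1+|\zeta|)^{2s-1}.
\]
This follows from the mean value theorem if $|\zeta|\ge\max\{1,2|\xi-\zeta|\}$, and otherwise from $1+|\zeta|\le C(1+|\xi-\zeta|)$. Since $\hat\eta$ decays rapidly, Young's inequality concludes the proof.
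\end{proof}

We also record the identity
\begin{equation}\label{IMS}
\|\phi v\|_s^2=[v,\phi^2v]_s+\frac12\iint(\phi(x)-\phi(y))^2v(x)v(y)K(x-y)\,dx\,dy ,
\end{equation}
which holds already at the level of the integrands.

\subsection{Potential theory}
The kernels and formulas recalled here are classical, see \cite{La,Bo,BB,FW}.

The Poisson kernel of $B_\rho$ with pole at the center is $P_\rho(y)=c\rho^{2s}(|y|^2-\rho^2)^{-s}|y|^{-N}$, $|y|>\rho$. Let $v$ be continuous with $\tl v<\infty$. If $Lv\le0$ near $\overline{B_\rho(x)}$, then $v(x)\le P_\rho*v(x)$. The averages of $P_\rho(y)$ over $\rho\in(r,2r)$ and over $\rho\in(0,r)$ are bounded, from above and from below respectively, by multiples of $r^{2s}(r+|y|)^{-N-2s}$. Therefore
\begin{align}
v(x)&\le Cr^s\tl v_{x,r}&&\text{if }Lv\le0\text{ in }B_{2r}(x),\label{sub}\\
v(x)&\ge c\,r^s\tl v_{x,r}&&\text{if }Lv\ge0\text{ in }B_r(x)\text{ and }v\ge0\text{ in }\RN.\label{super}
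\end{align}

Let $f\in C_c^\infty(\Omega)$. Then $u$ is continuous in $\RN$, smooth in $\Omega$, and nonnegative if $f$ is. The $s$-harmonic measure of a Lipschitz domain does not charge the boundary \cite{Bo}. Hence
\begin{equation}\label{k}
Lu=f-k\ \text{ in }\mathcal D'(\RN),\qquad k:=\mathbf 1_{\RN\setminus\overline\Omega}\,(K*u)\in L^1(\RN).
\end{equation}
By mollification, $[u,\zeta]_s=\int(f-k)\zeta$ for every continuous $\zeta\in H^s(\RN)$ with compact support.

Let $\ell(y)=(y-z)\cdot\mathbf n$ with $|\mathbf n|=1$, and put $H:=\{\ell>0\}$ and $w:=\ell_+^s$. Then $w\in H^a_{\rm loc}$ for $a<s+1/2$, and
\begin{equation}\label{kH}
Lw=-k_H,\qquad k_H:=\frac{\Gamma(1+s)}{\Gamma(1-s)}\,|\ell|^{-s}\mathbf 1_{\{\ell<0\}} .
\end{equation}
The constant $\Gs$ will always arise from the beta integral
\begin{equation}\label{beta}
\frac{\Gamma(1+s)}{\Gamma(1-s)}\int_0^1\tau^{-s}(1-\tau)^s\,d\tau=\Gs .
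\end{equation}
For $x\in H$, the Green function and the Poisson kernel of $H$ are $G_H(x,y)=c_1\K(x,y)w(y)$ and $P_H(x,y)=c_2\K(x,y)k_H(y)$, where
\[
\K(x,y):=\frac{w(x)}{|x-y|^N}\,g\Big(\frac{4\ell(x)\ell(y)_+}{|x-y|^2}\Big),\qquad g(\xi):=s\int_0^1\frac{\rho^{s-1}\,d\rho}{(1+\xi\rho)^{N/2}} .
\]
We have $0\le g(\xi)\le\min\{1,C\xi^{-s}\}$ and $|g(\xi)-1|\le C\xi$. Taking $z=0$, we deduce
\begin{equation}\label{kern}
0\le\K(x,y)\le C|x-y|^{s-N},\qquad
\Big|\K(x,y)-\frac{w(x)}{|y|^{N}}\Big|\le C\frac{|x|^{1+s}}{|y|^{N+1}}\ \text{ if }|y|\ge2|x| .
\end{equation}
For the first bound, use $g\le1$ when $\ell(x)\le2|x-y|$. Otherwise $\ell(y)\ge|x-y|$, and one uses $g\le C\xi^{-s}$.

Finally, let $0\le f\in C_c^\infty(\Omega)$ and let $I$ be the fundamental solution of $L$. Then $u=I*(f-k)$ and $0\le I*k\le I*f\le C$. We may therefore integrate Hunt's formula $I(x-y)=G_H(x,y)+\int P_H(x,\xi)I(\xi-y)\,d\xi$ against $f-k$. The result is
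\begin{equation}\label{repr}
u(x)=\int_{\RN}\K(x,y)\big(c_1w\,Lu+c_2k_Hu\big)(y)\,dy\qquad\text{for a.e. }x\in H .
\end{equation}

\section{Geometric background material: charts and flatness coefficients}\label{s:geo}

\subsection{Charts}\label{ss:chart}
From here to the end of \S~\ref{ss:ac} we fix a nonzero function $f\in C_c^\infty(\Omega)$ with $f\ge0$, its solution $u$, and a point of $\partial\Omega$. After a rigid motion this point is the origin and, for some $\rho_0>0$,
\[
\Omega\cap B_{\rho_0}=\{x_N>\vf(x')\}\cap B_{\rho_0},\qquad f=0\ \text{ in }B_{\rho_0}.
\]
Here $\vf:\R^n\to\R$ is $M$-Lipschitz, $M\ge1$ and $\vf(0)=0$. A dilation does not change $M$, so we can make $\rho_0$ as large as we wish in terms of $M$. We take it so large that all the local constructions below take place in $B_{\rho_0/4}$.

We write $\bar x:=(x',\vf(x'))$ and call $(x',r)$ \emph{admissible} if $|x'|\le5$ and $0<r\le1$. Constants may depend on $s$, $\Omega$, $f$ and the chart, but never on the point or the scale under consideration.

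\subsection{Flatness coefficients}
Fix an even function $\psi\in C_c^\infty(B_1')$ with $\psi\ge0$, $\int\psi=1$ and $\psi\ge c$ on $B'_{1/2}$. For functions on $\R^n$ we use the notation $\psi_r:=r^{-n}\psi(\cdot/r)$. Set
\[
p(x',r):=\psi_r*\nabla\vf(x'),\qquad
\beta_j(x',r):=\frac1{(2^jr)^{N}}\int_{B'_{2^jr}}|\vf(x'+h)-\vf(x')-p(x',r)\cdot h|\,dh .
\]
For a number $\alpha>0$, which will be fixed in Lemma~\ref{l:local}, define
\[
\omega(x',r):=r^\alpha+\sum_{j\ge0}2^{-j\alpha}\beta_j(x',r).
\]
The next lemma is a variant of the $L^2$ case of Dorronsoro's theorem \cite{Do}.

\begin{lemma}\label{l:carl}
We have $\omega(x',r)\le C$ for $r\le1$. If $\vf$ is differentiable at $x'$, then $p(x',r)\to\nabla\vf(x')$ and $\omega(x',r)\to0$ as $r\to0$. For every ball $B'$ of radius $R\le1$,
\begin{equation}\label{carl}
\int_{B'}\int_0^R\omega(x',r)^2\,\frac{dr}r\,dx'\le CR^n .
\end{equation}
\end{lemma}
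\begin{proof}
Clearly $|p|\le M$ and $\beta_j\le C$. The formula $p(x',r)=r^{-1}\int(\vf(x'-ry')-\vf(x'))\nabla\psi(y')\,dy'$ shows that $p\to\nabla\vf(x')$ at points of differentiability. There each $\beta_j$ tends to $0$, and so does $\omega$.

By the Cauchy--Schwarz inequality, \eqref{carl} follows if the same integral of $\beta_j^2$ is at most $C(1+j)R^n$. The range $2^{-j}R<r<R$ contributes at most $CjR^n$. In the remaining range only the values of $\vf$ on the doubled ball matter. After subtracting a constant and cutting off, we may thus assume $\|\nabla\vf\|_{L^2}^2\le CR^n$. Put $\rho=2^jr$ and normalize the Fourier transform by $\hat\psi(0)=1$. For $|h|\le1$,
\[
\big|e^{i\rho h\cdot\xi}-1-i\rho h\cdot\xi\,\hat\psi(r\xi)\big|\le C\rho|\xi|\,\vartheta,\qquad\vartheta:=\min\{\rho|\xi|,\,1,\,(r|\xi|)^{-1}\}.
\]
Since $\int_0^\infty\vartheta^2\,dr/r\le C(1+j)$, the Cauchy--Schwarz inequality in $h$ and Plancherel's theorem bound the integral by $C(1+j)\|\nabla\vf\|_{L^2}^2$.
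\end{proof}

\section{Comparison with half-space solutions}\label{s:flat}

The size of $u$ near $z\in\partial\Omega$ at scale $r$ is measured by
\[
\Theta(z,r):=\tl u_{z,r}>0,\qquad\Theta(x',r):=\Theta(\bar x,r).
\]
By its definition, $\Theta$ changes by at most a bounded factor when $r$ changes by a bounded factor and $z$ moves by $O(r)$. We use this fact without further mention.

Let $A\ge16M$ be a power of $2$. Fix $\chi\in C_c^\infty(B_{2A})$ with $0\le\chi\le1$ and $\chi=1$ on $B_A$. Given an admissible pair $(x',r)$, let $z=\bar x$ and let $H$ be the half-space above the hyperplane through $z$ with slope $p(x',r)$. Let $\mathbf n$, $w$ and $k_H$ be as in \eqref{kH}. The mismatch between $\Omega$ and $H$ is recorded by
\[
\kappa:=w\,|Lu|+k_Hu .
\]
In the chart, $\kappa=wk+k_Hu$ vanishes outside the region between $\partial\Omega$ and $\partial H$. Moreover $\int_{\RN}\kappa\le C$, because $u$ is bounded, $k\in L^1$ and $k(y)=O(|y|^{-N-2s})$ at infinity. Keeping $z$ and $H$ fixed, we define for $R>0$
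\begin{gather*}
\Theta(R):=\Theta(z,R),\qquad v^R(y):=u^{z,R}(y)-\Theta(R)(y\cdot\mathbf n)_+^s,\\
m(R):=R^{-N}\int_{B_R(z)}\kappa,\qquad E(R):=\tl{v^R}\le2\Theta(R),\qquad D(R):=\|\chi v^R\|_{H^s}^2 .
\end{gather*}
The goal of this section is the following estimate.

\begin{propos}\label{p:flat}
For every admissible pair $(x',r)$,
\[
m(Ar)+E(r)\le C\omega(x',r)\Theta(r),\qquad D(r)\le C\omega(x',r)\Theta(r)^2 .
\]
\end{propos}

\subsection{Preliminary results}

\begin{lemma}\label{l:local}
Let $z\in\partial\Omega$ and $|z|+r\le\rho_0/4$. With constants depending only on $N$, $s$ and $M$,
\begin{gather}
u\le Cr^s\Theta(z,r)\ \text{ in }B_r(z),\qquad\int_{B_r(z)}k\le Cr^{N-s}\Theta(z,r),\label{up}\\
u\ge c\,r^s\Theta(z,r)\ \text{ in }B_{r/(4M)}(z+re_N).\label{low}
\end{gather}
Moreover, there is $\alpha\in(0,s/2)$ such that, for admissible $(x',r)$ and $r\le R\le1$,
\begin{equation}\label{growth}
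\Theta(x',R)\le C(R/r)^{s-2\alpha}\Theta(x',r),\qquad\Theta(x',r)\ge c\,r^{s-2\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
In the chart $Lu=-k\le0$, so \eqref{sub} gives the first bound in \eqref{up}. For the second, test this equation with a standard cut-off function $\zeta$ of $B_r(z)$ and use $|L\zeta(y)|\le Cr^N(r+|y-z|)^{-N-2s}$. Since $B_{r/(2M)}(z+re_N)\subset\Omega$, \eqref{low} follows from \eqref{super}.

Put $S(r):=r^{-s}\Theta(x',r)$ and $\Sigma(r):=\sum_{j\ge0,\,2^jr\le1}S(2^jr)$. The balls in \eqref{low} at the scales $2^jr$ are disjoint. The $j$-th of them contributes at least $cS(2^jr)$ to the integral defining $S(r)$. Hence $\Sigma(r)\le CS(r)$, and $\Sigma(2r)=\Sigma(r)-S(r)\le(1-1/C)\Sigma(r)$. Iterating, we get $S(2^jr)\le C2^{-2\alpha j}S(r)$ for some $\alpha\in(0,s/2)$, as long as $2^jr\le1$. This is the first bound in \eqref{growth}. The second is the case $R=1$.
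\end{proof}

In the proofs of the next two lemmas we replace $u$ by $u^{z,R}$, and so assume $z=0$ and $R=1$. Estimates \eqref{up} and \eqref{low} are invariant under this rescaling.

\begin{lemma}\label{l:E}
For every $R>0$ we have $E(R)\le C\sum_{i\ge0}2^{-is}m(2^iR)$.
\end{lemma}
\begin{proof}
Put $m_i:=m(2^i)$, $\tilde\kappa:=c_1wLu+c_2k_Hu$ and $b_i:=\int_{|y|\ge2^i}|y|^{-N}\tilde\kappa(y)\,dy$. We have $|\tilde\kappa|\le C\kappa$. For $i\ge1$ we claim that
\[
\int_{B_{2^{i-1}}}|u-b_iw|\le C2^{i(N+s)}\sum_{l\ge i}2^{i-l}m_l .
\]
On $H$ this follows from \eqref{repr}, using the first bound in \eqref{kern} for $|y|<2^i$ and the second for $|y|\ge2^i$. On $B_{2^{i-1}}\setminus H$ we have $w=0$ and $u\le C2^{is}\kappa$. This proves the claim. Since $|b_i-b_1|\le C\sum_{l\le i}m_l$, we obtain
\[
\tl{u-b_1w}\le C\sum_{i\ge1}2^{-is}\Big(\sum_{l\ge i}2^{i-l}m_l+\sum_{l\le i}m_l\Big)\le C\sum_{l\ge0}2^{-ls}m_l .
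\]
As $u,w\ge0$, replacing $b_1$ by $|b_1|$ does not increase the left side. Finally $\tl w=1$, so $\big|\Theta(1)-|b_1|\big|\le\tl{u-|b_1|w}$. Hence $E(1)\le2\tl{u-b_1w}$.
\end{proof}

\begin{lemma}\label{l:Dm}
Let $R\le1$ and $\beta(R):=R^{-N}\int_{B'_R}|\vf(x'+h)-\vf(x')-p(x',r)\cdot h|\,dh$. Then
\begin{align}
D(R)&\le C\Theta(R)\big(m(2AR)+E(R)\big),\label{D}\\
m(R)&\le C\beta(2R)^{1/2}D(R)^{1/2}+C\Theta(R)\beta(2R).\label{m}
\end{align}
\end{lemma}
\begin{proof}
Write $\Theta=\Theta(1)$, $E=E(1)$ and $v=u-\Theta w$.

{\sc Step 1:} proof of \eqref{D}. Since $uk=wk_H=0$, in the chart we have
\[
v\,Lv=(u-\Theta w)(\Theta k_H-k)=\Theta\kappa .
\]
Hence $[v,\chi^2v]_s=\Theta\int\chi^2\kappa\le C\Theta\,m(2A)$. By \eqref{up}, $|v|\le C\Theta$ in $B_{4A}$, so that $\int_{B_{4A}}v^2\le C\Theta E$. Consider the double integral in \eqref{IMS} with $\phi=\chi$. Its part over $B_{4A}\times B_{4A}$ is at most $C\int_{B_{4A}}v^2$. In the rest, one variable lies in $B_{2A}$ and the other outside $B_{4A}$, which gives at most $CE^2\le C\Theta E$. This proves \eqref{D}.

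{\sc Step 2:} let $\delta(y'):=|\vf(y')-p\cdot y'|$, a $2M$-Lipschitz function with $\delta(0)=0$. We show that
\begin{equation}\label{whit}
m(1)\le C\int_{B_2'\cap\{\delta>0\}}\delta(y')\,\Theta\big(y',\delta(y')\big)\,dy' .
\end{equation}
Apply Vitali's lemma to the balls of center $y'\in B_1'\cap\{\delta>0\}$ and radius $\delta(y')/(20M)$. We get disjoint balls $\Delta_i\subset B_2'$, with centers $y_i'$, such that the balls $5\Delta_i$ cover $B_1'\cap\{\delta>0\}$. On $5\Delta_i$ we have $\delta_i/2\le\delta\le3\delta_i/2$, where $\delta_i:=\delta(y_i')$. The region between the two graphs over $5\Delta_i$ thus lies in $B_{2\delta_i}(\bar y_i)$. On this ball $w\le C\delta_i^s$, and the integral of $k_H$ is at most $C\delta_i^{N-s}$. By \eqref{up},
\[
\int_{B_{2\delta_i}(\bar y_i)}\kappa\le C\delta_i^N\Theta(y_i',\delta_i)\le C\int_{\Delta_i}\delta(y')\,\Theta\big(y',\delta(y')\big)\,dy' .
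\]
Summing over $i$ gives \eqref{whit}.

{\sc Step 3:} proof of \eqref{m}. Fix $y'\in B_2'$ with $\delta=\delta(y')>0$, and let $\zeta(\tau):=(\chi v)(\bar y+\tau e_N)$. For $\tau<-\delta$ the point lies below both graphs, so $\zeta(\tau)=0$. For $\delta<\tau<2\delta$ the point lies in $B_A$, and \eqref{low} gives
\[
\zeta(\tau)\ge c\,\delta^s\Theta(y',\delta)-C\delta^s\Theta .
\]
Let $[\zeta]$ be the Gagliardo seminorm of $\zeta$ in $H^s(\R)$. Restricting its double integral to $(-2\delta,-\delta)\times(\delta,2\delta)$, we find
\[
\delta^{1/2}\Theta(y',\delta)\le C[\zeta]+C\delta^{1/2}\Theta .
\]
By Plancherel's theorem $\int[\zeta]^2dy'\le CD(1)$. We multiply the last inequality by $\delta^{1/2}$, insert it in \eqref{whit} and apply the Cauchy--Schwarz inequality. This yields \eqref{m}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:flat}: conclusion}
Put $m_j:=m(2^jr)$ and let $\eps\in(0,1)$. We combine \eqref{m}, \eqref{D}, Young's inequality and Lemma~\ref{l:E}. For $2^jr\le1$ we get
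\begin{equation}\label{rec}
m_j\le C\eps\sum_{i\ge0}2^{-is}m_{i+j}+\frac C\eps\,\Theta(2^jr)\,\beta_{j+1}(x',r).
\end{equation}
The sum $\mathcal M:=\sum_{j\ge0}2^{-j(s-\alpha)}m_j$ is finite, because $m(R)\le CR^{-N}$. By the same bound and \eqref{growth}, its terms with $2^jr>1$ add up to at most $Cr^{s-\alpha}\le Cr^\alpha\Theta(r)$. For the other terms we use \eqref{rec}, \eqref{growth} and
\[
\sum_{j\ge0}2^{-j(s-\alpha)}\sum_{i\ge0}2^{-is}m_{i+j}\le\mathcal M\sum_{i\ge0}2^{-i\alpha}.
\]
We arrive at $\mathcal M\le C\eps\mathcal M+C\eps^{-1}\omega(x',r)\Theta(r)$. For a small fixed $\eps$ this gives $\mathcal M\le C\omega(x',r)\Theta(r)$. Now $m(Ar)+m(2Ar)+E(r)\le C\mathcal M$ by Lemma~\ref{l:E}, and the bound for $D(r)$ follows from \eqref{D}.\qed

\section{The boundary measure and the construction of the trace}\label{s:mu}

\subsection{The boundary measure}
In this subsection $v_\eps$ stands for $v(\cdot+\eps e_N)$, with $\eps>0$. Let $\eta\in C_c^\infty(B_{\rho_0/2})$ and $\Cm:=[L,\eta]$. The pairing
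\[
\langle v,\Cm\tilde v\rangle=\langle Lv,\eta\tilde v\rangle-\langle L\tilde v,\eta v\rangle
\]
is antisymmetric. On $\supp\eta$ we have $Lu=-k$ and $uLu_\eps=-uk_\eps=0$, since $x+\eps e_N\in\Omega$ whenever $x\in\Omega\cap\supp\eta$ and $\eps$ is small. Therefore
\begin{equation}\label{flux}
\frac1\eps\int\eta\,u_\eps k\,dx=\Big\langle\frac{u_\eps-u}\eps,\Cm u\Big\rangle\longrightarrow\langle\partial_Nu,\Cm u\rangle\qquad\text{as }\eps\to0 .
\end{equation}
The limit exists because $\Cm u\in H^{1-s}$ by Lemma~\ref{l:comm}. The functions $u_\eps k$ are nonnegative, and in the chart they vanish outside $\{\vf-\eps\le x_N\le\vf\}$. Hence the limit is a nonnegative measure carried by the graph. In other words, there is a Radon measure $\mu$ on $B'_{10}$ such that
\[
\langle\partial_Nu,\Cm u\rangle=\Gs\int\eta(\bar y)\,d\mu(y')
\]
whenever $\eta$ is supported in the cylinder $\{|y'|<10\}$.

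\begin{propos}\label{p:mu}
For every $\eta_0\in C_c^\infty(B_1')$ and every admissible pair $(x',r)$,
\[
\Big|\frac1{r^n}\int\eta_0\Big(\frac{y'-x'}r\Big)d\mu(y')-\Theta(x',r)^2\int\eta_0\Big|\le C(\eta_0)\,\omega(x',r)\,\Theta(x',r)^2 .
\]
\end{propos}
\begin{proof}
We replace $u$ by $u^{z,r}$, where $z=\bar x$. By \eqref{flux}, this replaces $\mu$ by the rescaled measure in the statement. We keep the notation of \S~\ref{s:flat} at scale $1$, and write $u=\Theta w+v$. Take $\eta(y)=\eta_0(y')\eta_1(y_N)$, where $\eta_1\in C_c^\infty(-2M,2M)$ equals $1$ on $[-M,M]$. Then $\supp\eta\subset B_{A/2}$, and $\eta=\eta_0$ on both graphs.

{\sc Step 1:} a bilinear form. Let $Y$ be the space of $\zeta\in H^s_{\rm loc}$ for which $\|\zeta\|_Y:=\|\chi\zeta\|_{H^s}+\tl\zeta$ is finite. We claim that, for $\zeta,\tilde\zeta\in Y$, the limit
\[
Q(\zeta,\tilde\zeta):=\lim_{\eps\to0}\eps^{-1}\langle\zeta_\eps-\zeta,\Cm\tilde\zeta\rangle=\langle\partial_N\zeta,\Cm\tilde\zeta\rangle
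\]
exists and satisfies $|Q(\zeta,\tilde\zeta)|\le C\|\zeta\|_Y\|\tilde\zeta\|_Y$. To see this, split the arguments by means of $\chi$.
\begin{itemize}
\item The pair $(\chi\zeta,\chi\tilde\zeta)$ is covered by Lemma~\ref{l:comm}.
\item The function $\Cm((1-\chi)\tilde\zeta)=-\eta L((1-\chi)\tilde\zeta)$ is smooth and supported in $B_{A/2}$, with $C^1$ norm at most $C\tl{\tilde\zeta}$. This covers the pair $(\zeta,(1-\chi)\tilde\zeta)$.
\item Outside $B_{3A/4}$ the function $\Cm(\chi\tilde\zeta)=L(\eta\tilde\zeta)$ is smooth, with gradient at most $C\tl{\tilde\zeta}|y|^{-N-2s}$. This covers the pair $((1-\chi)\zeta,\chi\tilde\zeta)$.
\end{itemize}
By definition $Q(u,u)=\Gs\int\eta_0\,d\mu$. The computation \eqref{flux} applies to $w$ as well, and \eqref{kH} and \eqref{beta} give
\[
Q(w,w)=\lim_{\eps\to0}\frac1\eps\int\eta\,w_\eps k_H\,dx=\Gs\int\eta_0\,dy' .
\]

{\sc Step 2:} the mixed term. For $\zeta\in C_c^\infty(\RN)$, antisymmetry gives
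\begin{equation}\label{mixed}
Q(w,\zeta)+Q(\zeta,w)=-\langle S,\zeta\rangle,\qquad S:=2\,\Cm\partial_Nw+[L,\partial_N\eta]w .
\end{equation}
We claim that $S$ is a function and that
\begin{equation}\label{S}
|S(x)|\le C(1+|x|)^{-N-2s}+Ck_H(x)\mathbf 1_{B_A}(x).
\end{equation}
Outside $B_A$ we have $S=L(2\eta\,\partial_Nw+w\,\partial_N\eta)$. The argument of $L$ is integrable and supported in $B_{A/2}$, so \eqref{S} holds there. Let now $x\in B_A\setminus\partial H$. The function
\[
[L,\partial_N\eta]w(x)=w(x)L(\partial_N\eta)(x)+\int\big(\partial_N\eta(x)-\partial_N\eta(y)\big)\big(w(y)-w(x)\big)K(x-y)\,dy
\]
is bounded, because $|w(x)-w(y)|\le|x-y|^s$. Next, $\partial_Nw$ is a bounded multiple of $q:=\ell^{s-1}\mathbf 1_H$, and
\[
\Cm q(x)=\mathrm{p.v.}\!\int(\eta(x)-\eta(y))\,q(y)K(x-y)\,dy,\qquad\int_{B_\rho(x)}q\le C\rho^{N+s-1}\quad(\rho>0).
\]
If $\ell(x)<0$, then $q$ vanishes on $B_{|\ell(x)|}(x)$. Summing over dyadic annuli, we get $|\Cm q(x)|\le C|\ell(x)|^{-s}$. If $\ell(x)>0$, we use the cancellation
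\[
\mathrm{p.v.}\!\int(x-y)\,q(y)K(x-y)\,dy=0,
\]
where the integral converges absolutely at infinity. Its components parallel to $\partial H$ vanish by symmetry. Its normal component is $Lw(x)-\ell(x)Lq(x)$, which vanishes because $Lw=0$ in $H$ and $q$ is a multiple of $\mathbf n\cdot\nabla w$. We may thus subtract from $\eta(x)-\eta(y)$ its linear part. Summing again over annuli,
\[
|\Cm q(x)|\le C\int\min\{|x-y|,|x-y|^2\}\,q(y)K(x-y)\,dy\le C .
\]
This proves \eqref{S} away from $\partial H$.

It remains to exclude a part of $S$ supported on $\partial H$. Fix $a\in(|s-1/2|,1/2)$. Since $w\in H^{2s-a}_{\rm loc}$, Lemma~\ref{l:comm} gives $S\in H^{-a}_{\rm loc}$. Let $\zeta\in C_c^\infty(\RN)$, and let $\theta\in C_c^\infty(\R)$ equal $1$ near $0$. As $a<1/2$, we have $\zeta\,\theta(\ell/\rho)\to0$ in $H^a$ when $\rho\to0$. Hence $\langle S,\zeta\rangle=\lim\langle S,\zeta(1-\theta(\ell/\rho))\rangle=\int_{\RN\setminus\partial H}S\zeta$, and the claim is proved.

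{\sc Step 3:} conclusion. The function $v$ is a limit of elements of $C_c^\infty(\RN)$, both in $Y$ and locally uniformly. So \eqref{mixed} holds for $\zeta=v$, with $\langle S,v\rangle=\int Sv$. Since $v=u$ outside $H$, \eqref{S} gives $|\int Sv|\le C(E(1)+m(A))$. By Step~1,
\[
|Q(u,u)-\Theta^2Q(w,w)|\le C\Theta\big(E(1)+m(A)\big)+C\big(D(1)+E(1)^2\big).
\]
By Proposition~\ref{p:flat} and $E(1)\le2\Theta$, the right side is at most $C\omega\Theta^2$.
\end{proof}

\subsection{Absolute continuity}\label{ss:ac}
Let $b^2$, with $b\ge0$, be the density of the absolutely continuous part of $\mu$.

\begin{propos}\label{p:ac}
We have $\mu=b^2dx'$ on $B_3'$, and $b>0$ almost everywhere there. For $|x_0'|\le3$ and $R\le1/2$,
\begin{equation}\label{twosided}
c\,\Theta(x_0',R)\le\fint_{B_R'(x_0')}b\le\Big(\fint_{B_R'(x_0')}b^2\Big)^{1/2}\le C\,\Theta(x_0',R).
\end{equation}
\end{propos}
\begin{proof}
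Set $F(\cdot,r):=\psi_r*\mu$ and $\mathbf G(\cdot,r):=(y'\psi)_r*\mu$. Differentiating $\psi_r$, we find $\partial_rF=-\dive\mathbf G$. The functions $\nabla\psi$ and $y'\psi$ have zero integral. Hence Proposition~\ref{p:mu} gives, at admissible pairs,
\begin{equation}\label{FG}
|F-\Theta^2|+r|\nabla F|+|\mathbf G|\le C_1\,\omega\,\Theta^2 .
\end{equation}
In particular $F\le C\Theta^2$, and therefore
\begin{equation}\label{muup}
\mu(B'_R(x_0'))\le CR^nF(x_0',2R)\le CR^n\Theta(x_0',R)^2 .
\end{equation}

{\sc Step 1:} we show that $F(x',r)\ge c\,\Theta(x',r)^2$ for $|x'|\le4$ and $r\le1$. By \eqref{carl} there is a fixed $\theta>0$ with the following property: some pair $(y',\rho)$ with $|y'-x'|<r/4$ and $\theta r<\rho<r/4$ satisfies $C_1\omega(y',\rho)\le1/2$. Indeed, otherwise the Carleson integral would be at least $cr^n\log(1/(4\theta))$. For this pair \eqref{FG} gives $F(y',\rho)\ge\Theta(y',\rho)^2/2$. Hence
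\[
r^nF(x',r)\ge c\,\mu(B'_\rho(y'))\ge c\,\rho^nF(y',\rho)\ge c\,r^n\Theta(x',r)^2 .
\]

{\sc Step 2:} an entropy estimate. Let $B'=B'_R(x_0')$. Choose $\zeta\in C_c^\infty(B')$ with $\zeta\ge0$, $\int\zeta=1$ and $\zeta+R|\nabla\zeta|\le CR^{-n}$. For $r\le R$,
\[
\frac d{dr}\int\zeta\log F\,dx'=\int\frac{\nabla\zeta\cdot\mathbf G}F\,dx'-\int\zeta\,\frac{\mathbf G\cdot\nabla F}{F^2}\,dx' .
\]
By \eqref{FG} and Step~1, the modulus of the right side is at most $C/R+Cr^{-1}\fint_{B'}\omega(x',r)^2dx'$. We integrate over $(r,R)$ and use \eqref{carl} and Step~1. This gives
\[
\int\zeta\log F(\cdot,r)\,dx'\ge\int\zeta\log F(\cdot,R)\,dx'-C\ge2\log\Theta(x_0',R)-C .
\]
By Jensen's inequality, $\fint_{B'}F(\cdot,r)^{1/2}\ge c\,\Theta(x_0',R)$ for every $r\le R$.

{\sc Step 3:} conclusion. As $r\to0$, the functions $F(\cdot,r)^{1/2}$ converge to $b$ almost everywhere and stay bounded in $L^2(B')$. They therefore converge in $L^1(B')$. This proves the first inequality in \eqref{twosided}, and the last one follows from \eqref{muup}. Together, \eqref{muup} and \eqref{twosided} give $\mu(B')\le C\int_{B'}b^2$ for all these balls. By the differentiation theorem for Radon measures, $\mu$ has no singular part in $B_3'$.

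Finally, \eqref{twosided} and the Cauchy--Schwarz inequality give $|B'\cap\{b>0\}|\ge c|B'|$. So $\{b=0\}$ has no density point in $B_3'$, and it is a null set.
\end{proof}

\subsection{Blow-up at boundary points}

\begin{propos}\label{p:blow}
Let $f\in C_c^\infty(\Omega)$, of arbitrary sign, and let $k$ be as in \eqref{k}. There are $\gamma u,\NN\in L^2(\partial\Omega)$ such that the following holds for $\sigma$-almost every $z$. For all $r>0$,
\begin{equation}\label{dom}
\tl u_{z,r}+r^{-s}\sup_{B_r(z)}|u|\le\NN(z).
\end{equation}
As $r\to0$, locally uniformly in the indicated sets,
\begin{align}
r^{-s}u(z+ry)&\to\gamma u(z)\,(y\cdot\nu(z))_-^s&&\text{in }\{y\cdot\nu(z)\ne0\},\label{bu}\\
r^{s}k(z+ry)&\to\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\gamma u(z)\,(y\cdot\nu(z))^{-s}&&\text{in }\{y\cdot\nu(z)>0\}.\label{bk}
\end{align}
If $f\ge0$ is nonzero, then $\gamma u(\bar x)=b(x')$ for almost every $x'\in B_2'$, in each chart of \S~\ref{ss:chart}.
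\end{propos}
\begin{proof}
The function $f$ is a difference of two nonzero nonnegative elements of $C_c^\infty(\Omega)$, so we may assume that $f$ is itself of this kind. The assertions are local, and they determine $\gamma u(z)$ independently of the chart. By compactness it is enough to consider $z=\bar x$ with $|x'|<2$.

By \eqref{twosided}, $\sup_{r\le1/2}\Theta(x',r)$ is at most a constant times the Hardy--Littlewood maximal function of $b\mathbf 1_{B_3'}$, which belongs to $L^2$. Together with \eqref{up} and the boundedness of $u$, this gives \eqref{dom}.

For almost every $x'$, the function $\vf$ is differentiable at $x'$, $\NN(z)$ is finite and $F(x',r)\to b(x')^2$. At such a point $\omega(x',r)\to0$, so \eqref{FG} gives $\Theta(x',r)\to b(x')$. The normal $\mathbf n$ of the half-space attached to $(x',r)$ tends to $-\nu(z)$. Put $W(y):=b(x')(y\cdot\nu(z))_-^s$. The bound on $E(r)$ in Proposition~\ref{p:flat} now yields
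\[
\tl{u^{z,r}-W}\to0 .
\]
For small $r$, both $u^{z,r}$ and $W$ are $s$-harmonic near any given compact subset of $\{y\cdot\nu(z)<0\}$. Applying \eqref{sub} to $\pm(u^{z,r}-W)$ proves \eqref{bu} on that set. Near any given compact subset of $\{y\cdot\nu(z)>0\}$, both functions vanish for small $r$. There $r^sk(z+ry)=K*u^{z,r}(y)$ converges uniformly to $K*W(y)=-LW(y)$. By \eqref{kH}, this is \eqref{bk}.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:hopf}}\label{s:main}

\subsection{A preliminary result}

\begin{lemma}\label{l:limit}
Let $f\in C_c^\infty(\Omega)$ and $t_j\to0^+$. Let $\eta_j:\RN\to\R$ and $X_j:\RN\to\RN$ be bounded continuous functions that converge uniformly to $\eta$ and $X$. Then
\[
\lim_{j\to\infty}\frac1{t_j}\int_{\RN}\eta_j(x)\,k(x)\,u\big(x+t_jX_j(x)\big)\,dx=\Gs\int_{\partial\Omega}\eta\,(\gamma u)^2(X\cdot\nu)_-\,d\sigma .
\]
\end{lemma}
\begin{proof}
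The integrand vanishes unless $x\notin\Omega$ and $d(x)\le Ct_j$. By a partition of unity we may assume that the functions $\eta_j$ are supported in a fixed compact subset of a chart. Write $x=z-t_j\tau e_N$, with $z=(x',\vf(x'))$ and $0<\tau<C$. Then $t_j^{-1}dx=d\tau\,dx'$ and $d(x)\ge ct_j\tau$. By \eqref{k} and \eqref{dom},
\[
t_j^s|k(x)|\le C\tau^{-s}\NN(z),\qquad t_j^{-s}|u(x+t_jX_j(x))|\le C\NN(z).
\]
Since $\NN\in L^2$, the dominated convergence theorem applies. Note that $-e_N\cdot\nu=|\nu_N|$. By \eqref{bu} and \eqref{bk}, for almost every $(x',\tau)$ the integrand tends to
\[
\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\eta(z)\,\gamma u(z)^2\,(\tau|\nu_N|)^{-s}\big((X(z)\cdot\nu)_--\tau|\nu_N|\big)_+^s .
\]
By \eqref{beta}, its integral in $\tau$ equals $\Gs\eta\,(\gamma u)^2(X\cdot\nu)_-/|\nu_N|$. Finally, $dx'/|\nu_N|=d\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Estimate \eqref{upper} follows from \eqref{diff} and Proposition~\ref{p:BLN}.

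{\sc Step 1:} the trace. For $g\in L^2(\partial\Omega)$, the norm of $g(z)(y\cdot\nu(z))_-^s$ in $L^2(\partial\Omega\times B_1)$ is a fixed positive multiple of $\|g\|_{L^2(\partial\Omega)}$. Hence \eqref{trace} determines $\gamma u$, and it does so linearly. By \eqref{strip}, it also implies
\begin{equation}\label{gbound}
\|\gamma u\|_{L^2(\partial\Omega)}\le C\|u\|_*\le C\|f\|_\B .
\end{equation}
If $f\in C_c^\infty(\Omega)$, then \eqref{trace} follows from \eqref{dom}, \eqref{bu} and dominated convergence. For general $f\in\B$, take $u_j$ as in Lemma~\ref{l:dense}. By \eqref{gbound}, the sequence $\gamma u_j$ converges in $L^2(\partial\Omega)$. By \eqref{strip}, applied to $u-u_j$, its limit satisfies \eqref{trace}.

{\sc Step 2:} proof of \eqref{main} for $f\in C_c^\infty(\Omega)$. Let $v:=u_h-u$, so that $T_hu-u=\phi v$. Since $u\in H^a$ for some $a\in(1/2,1)$, we have $\|v\|_{L^2}^2=o(|h|)$. The double integral in \eqref{IMS} is at most $C\|v\|_{L^2}^2$, and $\int\phi^2v(f_h-f)=o(|h|)$. Using \eqref{k} and $uk=u_hk_h=0$, we obtain
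\[
\|\phi v\|_s^2=\int\phi^2v\,(k-k_h)\,dx+o(|h|)=\int\phi^2k\,u_h\,dx+\int(\phi_{-h})^2k\,u_{-h}\,dx+o(|h|).
\]
Let $h_j\to0$ with $h_j/|h_j|\to e$. We apply Lemma~\ref{l:limit} to the last two integrals, with $t_j=|h_j|$ and $X_j=\pm h_j/|h_j|$. Since $(e\cdot\nu)_-+(e\cdot\nu)_+=|e\cdot\nu|$, we get
\[
|h_j|^{-1}\|T_{h_j}u-u\|_s^2\to\Gs\int_{\partial\Omega}\phi^2(\gamma u)^2|e\cdot\nu|\,d\sigma .
\]
As the unit sphere is compact, this proves \eqref{main}.

{\sc Step 3:} general data. Consider the two seminorms
\[
u\mapsto|h|^{-1/2}\|T_hu-u\|_s,\qquad u\mapsto\Big(\Gs\int_{\partial\Omega}\phi^2(\gamma u)^2\frac{|h\cdot\nu|}{|h|}\,d\sigma\Big)^{1/2}.
\]
By \eqref{diff} and \eqref{gbound}, both are bounded by $C\|u\|_*$, uniformly in $h$. By Step~2, their difference tends to $0$ as $h\to0$ for each $u_j$ of Lemma~\ref{l:dense}. It therefore does so for $u$.\qed

\subsection{Proof of Theorem~\ref{t:hopf}}
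i) Let $z$ be a point where $\partial\Omega$ has a tangent plane and \eqref{bu} holds. Then $d(z+ry)/r\to|y\cdot\nu(z)|$ uniformly for $|y|=1$. Together with \eqref{bu}, this gives the nontangential convergence. If $f\ge0$ is nonzero, \eqref{RH} follows from \eqref{twosided}, because the projection of a small surface ball lies between two concentric balls of comparable radii.

ii) By the weak maximum principle, $u\ge0$, and $u$ is not zero. Fix a nonzero $\tilde f\in C_c^\infty(\Omega)$ with $\tilde f\ge0$, and let $\tilde u$ be its solution. Applying \eqref{super} to mollifications of $u$, we see that $u\ge c>0$ almost everywhere on $\supp\tilde f$. Hence, for small $\eps>0$, the function $\zeta:=(\eps\tilde u-u)_+\in\X^s_0(\Omega)$ vanishes on $\supp\tilde f$. It follows that
\[
\|\zeta\|_s^2\le[\eps\tilde u-u,\zeta]_s=-\langle f,\zeta\rangle\le0 .
\]
Thus $u\ge\eps\tilde u$, and \eqref{trace} gives $\gamma u\ge\eps\gamma\tilde u$. The last function is positive almost everywhere by Propositions~\ref{p:ac} and~\ref{p:blow}.

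iii) Suppose that $u\in B^{s+1/2}_{2,q}$ with $q<\infty$. Then $u$ is a limit of smooth compactly supported functions in the norm $\|\cdot\|_*$, so \eqref{diff} gives $\|u_h-u\|_s^2=o(|h|)$. Formula \eqref{main}, with $\phi=1$ and $h$ along each coordinate axis, gives $\gamma u=0$.\qed

\section{Proofs of Theorems~\ref{t:poho}, \ref{t:dom} and~\ref{t:eig}}\label{s:appl}

\subsection{Preliminary remarks}
Let $J_t:=\det D\Phi_t$ and $\mathfrak a_t(v,\zeta):=[v\circ\Phi_t^{-1},\zeta\circ\Phi_t^{-1}]_s$. A change of variables shows that $\mathfrak a_t$ is obtained from $[\cdot,\cdot]_s$ by multiplying the kernel by
\[
J_t(x)J_t(y)\Big(\frac{|x-y|}{|\Phi_t(x)-\Phi_t(y)|}\Big)^{N+2s}.
\]
For small $t$, this factor is an analytic function of $t$ with values in $L^\infty(\R^{2N})$, and it equals $1$ at $t=0$. Hence $\mathfrak a_t$ is an analytic family of bounded symmetric forms on $H^s$, and $\mathfrak a_t(v,v)=\|v\|_s^2+t\mathcal E_X(v)+O(t^2)\|v\|_s^2$.

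Let $f\in C_c^\infty(\Omega)$. Since $(\Phi_t^{\pm1}-\mathrm{id})/t\to\pm X$ uniformly, Lemma~\ref{l:limit} gives, as $t\to0^+$,
\begin{equation}\label{two}
\frac{[u,u\circ\Phi_t^{\pm1}-u]_s}t\to\pm\int f\,X\cdot\nabla u\,dx-\Gs\int_{\partial\Omega}(\gamma u)^2(X\cdot\nu)_\mp\,d\sigma .
\end{equation}

\subsection{Proof of Theorem~\ref{t:poho}}
Assume first that $f\in C_c^\infty(\Omega)$. Since $u\circ\Phi_t\to u$ in $H^s$,
\[
[u,u\circ\Phi_t^{-1}]_s=\mathfrak a_t(u\circ\Phi_t,u)=[u,u\circ\Phi_t]_s+t\mathcal E_X(u)+o(t).
\]
We subtract $\|u\|_s^2$ from both sides, divide by $t$ and use \eqref{two}. This gives \eqref{poho}.

In general, take $f_j\in C_c^\infty(\Omega)$ converging to $f$ in $H^a\subset\B$. The solutions converge in $B^{s+1/2}_{2,\infty}$, hence in $H^s$ and in $H^{1-a}$, and their traces converge in $L^2(\partial\Omega)$. So every term of \eqref{poho} passes to the limit.

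If $X(x)=x$ near $\overline\Omega$, then $u\circ\Phi_t^{-1}=u(\cdot/(1+t))$. Hence $\mathcal E_X(u)=(N-2s)\|u\|_s^2=(N-2s)\int fu$, which gives \eqref{poho2}.\qed

\subsection{Proof of Theorem~\ref{t:dom}}
Changing $X$ into $-X$ if necessary, we may assume $t>0$. Put $\tilde u^t:=u\circ\Phi_t^{-1}$.

{\sc Step 1:} the expansion holds with $\tilde u^t$ in place of $u^t$. Let first $f\in C_c^\infty(\Omega)$. We have
\[
\|\tilde u^t-u\|_s^2=\mathfrak a_t(u,u)-\|u\|_s^2-2[u,\tilde u^t-u]_s .
\]
By \eqref{two} and \eqref{poho}, the quotient of this quantity by $t$ tends to
\[
\Gs\int_{\partial\Omega}(\gamma u)^2\big(2(X\cdot\nu)_+-X\cdot\nu\big)\,d\sigma=\Gs\int_{\partial\Omega}(\gamma u)^2|X\cdot\nu|\,d\sigma .
\]
The extension to $f\in\B$ follows from Lemma~\ref{l:dense}, \eqref{diff} and \eqref{gbound}, as in Step~3 of the proof of Theorem~\ref{t:main}.

{\sc Step 2:} we show that $\|u^t-\tilde u^t\|_s=o(t^{1/2})$, which completes the proof. The function $\zeta:=u^t\circ\Phi_t-u$ belongs to $\X_0^s(\Omega)$. The equations for $u^t$ and $u$ give
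\[
\|u^t-\tilde u^t\|_s^2=\mathfrak a_t(\zeta,\zeta)=\langle f,\zeta\circ\Phi_t^{-1}-\zeta\rangle+[u,\zeta]_s-\mathfrak a_t(u,\zeta).
\]
The sum of the last two terms is at most $Ct\|u\|_s\|\zeta\|_s$. The difference $\zeta\circ\Phi_t^{-1}-\zeta$ is bounded by $C\|\zeta\|_s$ in $H^s$ and by $Ct\|\zeta\|_s$ in $H^{s-1}$. Since $\|\zeta\|_s\le C\|u^t-\tilde u^t\|_s$, we get
\[
\|u^t-\tilde u^t\|_s\le Ct\|u\|_s+C\inf_{f=f_0+f_1}\big(\|f_0\|_{H^{-s}}+t\|f_1\|_{H^{1-s}}\big).
\]
The infimum is $o(t^{1/2})$, because $f\in(H^{-s},H^{1-s})_{1/2,1}$.\qed

\subsection{Proof of Theorem~\ref{t:eig}}
Interpolating the energy estimate with Proposition~\ref{p:BLN}, we see that $f\mapsto u$ maps $H^{\theta-s}$ to $H^{\theta+s}$ for $0\le\theta<1/2$. Let $v$ belong to the eigenspace of $\lambda$. Applying this fact finitely many times to $Lv=\lambda v$, we find that $v\in H^a$ for all $a<s+1/2$. In particular $v\in\B\cap H^{1/2}$, and Theorem~\ref{t:poho} applies with $f=\lambda v$. By density in $H^{1/2}$ we have $2\langle v,X\cdot\nabla v\rangle=-\int v^2\dive X$. Hence \eqref{poho} reads
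\begin{equation}\label{had}
\mathcal E_X(v)-\lambda\int v^2\dive X\,dx=-\Gs\int_{\partial\Omega}(\gamma v)^2X\cdot\nu\,d\sigma .
\end{equation}

Put $\mathfrak m_t(v,\zeta):=\int v\zeta J_t\,dx$. By a change of variables, the numbers $\lambda_i(\Omega_t)$ are the eigenvalues of the form $\mathfrak a_t$ relative to $\mathfrak m_t$, on the fixed space $\X^s_0(\Omega)$. Let $A_t$ and $M_t$ represent these forms with respect to $[\cdot,\cdot]_s$. Then $A_t^{-1/2}M_tA_t^{-1/2}$ is an analytic family of compact self-adjoint operators, with eigenvalues $1/\lambda_i(\Omega_t)$. By Rellich's theorem \cite[Chapter~VII, \S~3]{Ka}, the $m$ eigenvalues issuing from $\lambda$ form analytic branches. Their derivatives at $t=0$ are the eigenvalues, relative to $\mathfrak m_0$, of the form $\partial_t(\mathfrak a_t-\lambda\mathfrak m_t)|_{t=0}$ restricted to the eigenspace. The associated quadratic form is the left side of \eqref{had}. By polarization, its matrix in the basis $v_1,\dots,v_m$ is the one in the statement. Ordering the branches for $t>0$ concludes the proof.\qed

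\end{document}
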